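\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tang}{\operatorname{tang}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\red}{\mathrm{red}}

\title[Birational Automorphism Bounds via Tangency Ideals]
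{Birational Automorphism Bounds for Foliated Surfaces via Tangency Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of birational symmetries of a canonical
foliation $\cF$ of general type on a smooth projective surface, and let
$\delta_r$ be the least $m>0$ for which the $m$-th plurigenus of the
quotient foliation is at least $r$. Shi Xu proved that $|G|/\vol(\cF)$
is at most $4\delta_1$, $\frac43\delta_2$ or $\delta_2^2(1+\delta_2)$
when the quotient has Kodaira dimension $0$, $1$ or $2$, respectively.
We give a short proof of this theorem, and improve the last bound to
$\delta_2(1+\delta_2)$.

The main step is a dimension count on McQuillan's nef model, using the
powers of the ideal that defines the tangency index. It replaces the
description of the adjoint Zariski decomposition, the cluster formula
and the cyclic cover in the original proof.
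\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over the complex numbers.

\subsection*{Background and motivation}

The number of birational automorphisms of a variety of general type is
bounded linearly in its canonical volume. This is due to Hurwitz for
curves, to Xiao for surfaces \cite{Xia94,Xia95}, and to
Hacon--McKernan--Xu in each fixed dimension \cite{HMX13}.

For a foliation $\cF$ of general type on a surface $X$, the group
$\Bir(X,\cF)$ of birational maps preserving $\cF$ is finite
\cite{PS02}. The bounds for its order in \cite{CF14,CM19,SS23} involve
$K_X$ as well as $K_{\cF}$. Xu \cite{Xu26} obtained bounds that are
linear in $\vol(\cF):=\vol(K_{\cF})$, with coefficients read off from
the plurigenera of the quotient foliation. When the quotient has
Kodaira dimension zero or one, his proof determines the negative part
of an adjoint divisor and follows it through a resolution of the
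tangencies of the branch curve. When the quotient is of general type,
it relies on the Noether-type inequalities of \cite{Xu25}. The purpose
of this paper is to prove all three bounds directly.

\subsection*{Pluricanonical indices}

Following \cite{Xu26}, for a canonical foliation $\cH$ on a smooth
projective surface we put
\[
  \delta_r(\cH):=\inf\{m\in\mathbb Z_{>0}\mid h^0(mK_{\cH})\geq r\}.
\]
The invariants $\delta_r$, $\kappa$ and $\vol$ of any other foliation
are those of a canonical birational model.

Suppose that $\cH$ is of general type. L\"u and Tan \cite{LT24} showed
that $\vol(\cH)\geq1/2$ if $\delta_2(\cH)=1$, and Guo, Hu and L\"u
\cite{GHL26} showed that $\vol(\cH)\geq1/6$ if $\delta_1(\cH)=1$. For
arbitrary $m=\delta_2(\cH)$, the bound $\vol(\cH)\geq1/(m^2(m+1))$ is
proved in \cite{Xu25}. Proposition~\ref{prop:two} below removes one
factor of $m$.

\subsection*{Main results}

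The first theorem is \cite[Theorem~1.2]{Xu26}, with
$\delta_2(\cG)$ in place of $\delta_2(\cG)^2$ in the last case.

\begin{theorem}[Birational automorphism bounds]\label{thm:main}
Let $\cF$ be a canonical foliation of general type on a smooth
projective surface $X$. Let $G$ be a finite subgroup of $\Bir(X,\cF)$
whose birational quotient $\cG=\cF/G$ has $\kappa(\cG)\geq0$. Then
\[
  |G|\leq
  \begin{cases}
    4\delta_1(\cG)\vol(\cF),&\kappa(\cG)=0,\\[1mm]
    \frac43\delta_2(\cG)\vol(\cF),&\kappa(\cG)=1,\\[1mm]
    \delta_2(\cG)\bigl(1+\delta_2(\cG)\bigr)\vol(\cF),&\kappa(\cG)=2.
  \end{cases}
\]
\end{theorem}

As in \cite{Xu26}, we deduce it from a statement about pairs.

\begin{theorem}[Adjoint volume bounds]\label{thm:adjoint}
Let $\cF$ be a canonical foliation with $\kappa(\cF)\geq0$ on a smooth
projective surface $X$. Let $\Delta$ be an $\mathbb R$-divisor whose
components are non-invariant and have coefficients in $[\frac12,1]$.
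Suppose that $\Supp\Delta\cap\Sing(\cF)=\varnothing$ and that
$K_{\cF}+\Delta$ is big. Then
\[
  \vol(K_{\cF}+\Delta)\geq
  \begin{cases}
    \dfrac1{4\delta_1(\cF)},&\kappa(\cF)=0,\\[3mm]
    \dfrac3{4\delta_2(\cF)},&\kappa(\cF)=1,\\[3mm]
    \dfrac1{\delta_2(\cF)(1+\delta_2(\cF))},&\kappa(\cF)=2.
  \end{cases}
\]
\end{theorem}

A curve that is everywhere transverse to $\cF$ misses $\Sing(\cF)$, so
this contains \cite[Theorem~1.3]{Xu26}, where transversality is assumed.

It is known that $\delta_1\leq12$ in Kodaira dimension zero
\cite[Theorem~1]{Per05} and that $\delta_2\leq42$ in Kodaira dimension
one \cite[Theorem~4.14]{CLNP22}. Substituting these values in
Theorem~\ref{thm:main} recovers the uniform bounds of \cite{Xu26}.

\begin{corollary}
In Theorem~\ref{thm:main}, we have $|G|\leq48\vol(\cF)$ if
$\kappa(\cG)=0$, and $|G|\leq56\vol(\cF)$ if $\kappa(\cG)=1$.
\end{corollary}

\subsection*{Outline of the proof}

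Let $K$ be the canonical divisor of the nef model of $\cF$, and let $C$
be the image of $\Delta_{\red}$ on that model. Near a point $p\in C$
the foliation is a quotient of $\partial/\partial x$ by a cyclic group
of order $n_p$, and $C$ has an equation $f=0$ in this chart. The
divisor $2K+C$ is nef, so Riemann--Roch counts the sections
$s=gf^{-m}(dx)^{2m}$ of its multiples. We impose the linear conditions
\[
  x^mg\in(f,f_x)^m.
\]
They make $s$ a polynomial in $df/f$ and $dx/x$ whose coefficients are
holomorphic forms along the leaves. A logarithmic derivative along the
leaves has no pole on an invariant curve, so $s$ extends over the
exceptional curves. Counting the conditions gives
\begin{equation}\label{eq:intro}
  \vol(K_{\cF}+\Delta)\geq
  K^2+\frac34K\cdot C+\frac14\sum_{p}\frac1{n_p},
\end{equation}
where $p$ runs over the tangency points of $C$. If $\kappa(\cF)=0$,
there is such a point and $n_p$ divides $\delta_1(\cF)$. If
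$\kappa(\cF)=1$, then $K\cdot C\geq1/\delta_2(\cF)$. If
$\kappa(\cF)=2$, we apply the tangency formula to a member of a
pluricanonical pencil.

From foliation theory we use Seidenberg's theorem, the tangency
formula, and McQuillan's Theorem~\ref{thm:nef}. These are also inputs
to \cite{Xu26}, where they appear in their versions for smooth surfaces.
No result of \cite{Xu25,Xu26} is assumed, but several ideas come from
those papers. The reduction to a branch pair, which goes back to
Hurwitz, and the inequality $K\cdot C\geq1/\delta_2$ are both in
\cite{Xu26}. The constants $3/4$ and $1/4$ in \eqref{eq:intro} occur
there as lower bounds for terms of the cluster formula. That formula is
an exact identity, which we neither need nor reprove. The use of a
pencil in Kodaira dimension two follows \cite{LT24,Xu25}, and for a
pencil that is already free on a relatively minimal model the improved
constant is implicit in \cite[Proposition~5.2]{Xu25}. What is new is
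the count in Section~\ref{sec:count}, together with the direct
arguments in Kodaira dimensions zero and two.

\section{Foliations, tangency, and nef models}

This section collects standard material from \cite{Bru03,Bru15}.

\subsection{Foliations and reduced singularities}\label{subsec:fol}

Let $\cF$ be a foliation on a normal projective surface $X$. On the
smooth locus, $\cF$ is locally generated by a vector field $v$ with
isolated zeros, and $\cO_X(K_{\cF})$ by the dual $\omega$ of $v$. For a
function $u$ we write
\[
  d_{\cF}u:=v(u)\,\omega
\]
for the restriction of $du$ to the leaves. Meromorphic sections of
$mK_{\cF}$ are $m$-differentials along the leaves, and we identify them
on birational models. A curve is \emph{invariant} if $v$ is tangent to
it.

\begin{lemma}\label{lem:log}
Let $E$ be an irreducible invariant curve on a smooth surface, and let
$u\not\equiv0$ be a holomorphic function near $E$. Then $d_{\cF}u/u$ has
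no pole along $E$.
\end{lemma}

\begin{proof}
At a general point of $E=(z=0)$, write $u=z^kw$ with $w$ a unit. Then
$v(u)/u=k\,v(z)/z+v(w)/w$, and $z$ divides $v(z)$ by invariance.
\end{proof}

Suppose that $X$ is smooth. A zero of $v$ is a \emph{reduced
singularity} if the linear part of $v$ has eigenvalues
$\lambda_1,\lambda_2$ with $\lambda_2\neq0$ and
$\lambda_1/\lambda_2\notin\mathbb Q_{>0}$. The foliation is
\emph{reduced} if it has no other singularities. Seidenberg's theorem
\cite{Sei68} says that this can be achieved by finitely many blow-ups
over $\Sing(\cF)$. If $\cF$ is reduced and $\sigma$ is the blow-up of a
point, then the transform $\cF'$ is reduced and the exceptional curve
$E$ is invariant. Moreover, $K_{\cF'}=\sigma^*K_{\cF}$ if the point is
in $\Sing(\cF)$, and $K_{\cF'}=\sigma^*K_{\cF}+E$ otherwise.

The foliation is \emph{canonical} if the exceptional divisor
$K_{\cF'}-\sigma^*K_{\cF}$ is effective for every birational morphism
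$\sigma\colon X'\to X$ from a normal projective surface. In that case
$H^0(X',mK_{\cF'})=H^0(X,mK_{\cF})$ for all $m\geq0$. Reduced
foliations are canonical.

\subsection{Tangency on orbifold surfaces}

\begin{definition}\label{def:orbifold}
A foliated normal projective surface $(X,\cF)$ is a \emph{reduced
orbifold surface} if each point $p$ is of one of the following two kinds.
\begin{enumerate}
\item The surface is smooth at $p$ and $\cF$ has a reduced singularity
there. We put $n_p=1$.
\item There is an analytic chart $(X,p)\simeq(\bC^2,0)/\mu_n$, with
$n=n_p\geq1$ and
\[
  \zeta\cdot(x,y)=(\zeta x,\zeta^by),\qquad\gcd(b,n)=1,
\]
in which $\cF$ is generated by $v=\partial/\partial x$. We call $p$
\emph{regular}.
\end{enumerate}
\end{definition}

Such a surface is $\mathbb Q$-factorial. The action in (2) is free away
from the origin, so the local sections of $mK_{\cF}$ at $p$ are the
$\mu_n$-invariant forms $g\,(d_{\cF}x)^m$ with $g\in\bC\{x,y\}$.

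Let $C$ be a reduced curve with no invariant component. For $p\in C$,
let $f$ be a reduced equation of the preimage of $C$ in a chart at $p$,
and set
\[
  I_p:=(f,v(f)),\qquad t_p:=\dim_{\bC}\bC\{x,y\}/I_p<\infty.
\]
We call $I_p$ the \emph{tangency ideal}. It is the unit ideal exactly
when $p$ is regular and $(f=0)$ is smooth and transverse to $v$. The
tangency formula \cite[\S2]{Bru03} reads
\begin{equation}\label{eq:tang}
  (K_{\cF}+C)\cdot C=\tang(\cF,C):=\sum_{p\in C}\frac{t_p}{n_p}\geq0.
\end{equation}

\subsection{Nef models}

The following theorem is due to McQuillan \cite{McQ08}. For this
formulation, see \cite[\S4, Corollary~1 and its proof]{Bru03} for (1)
and (2), and \cite[\S6, Theorem~3]{Bru03} for (3).

\begin{theorem}[Nef model]\label{thm:nef}
Let $\cF$ be a reduced foliation on a smooth projective surface $X$,
with $K_{\cF}$ pseudo-effective. There is a birational morphism
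$\pi\colon(X,\cF)\to(X_0,\cF_0)$ onto a reduced orbifold surface such
that, with $K:=K_{\cF_0}$:
\begin{enumerate}
\item $K$ is nef, and the exceptional divisor $K_{\cF}-\pi^*K$ is
effective;
\item every $\pi$-exceptional curve is invariant and is mapped to a
regular point;
\item if $\kappa(\cF)=0$, then $K\equiv0$.
\end{enumerate}
\end{theorem}

By (1), local sections of $mK$ pull back to holomorphic sections of
$mK_{\cF}$ for every $m\geq0$. (If $mK$ is not Cartier, take a power of
the section.) In particular, $H^0(X_0,mK)=H^0(X,mK_{\cF})$ and
$\vol(\cF)=K^2$.

\begin{lemma}\label{lem:nef}
If $C\subset X_0$ is a reduced curve with no invariant component, then
$K+C$ is nef.
\end{lemma}

\begin{proof}
As $K$ is nef, only the components $C_i$ of $C$ need to be tested. For
these, \eqref{eq:tang} gives $(K+C)\cdot C_i\geq(K+C_i)\cdot C_i\geq0$.
\end{proof}

\section{Finite quotients of foliated surfaces}

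The comparison of volumes under a quotient takes place in codimension
one, so it requires no information about the singularities of the cover.

\begin{proposition}[The branch pair]\label{prop:quotient}
Let $\cF$ be a canonical foliation on a smooth projective surface $X$,
and let $G\subseteq\Bir(X,\cF)$ be finite. The quotient has a smooth
projective model $(Y,\cG)$, with $\cG$ reduced, carrying a divisor
$\Delta$ such that
\begin{equation}\label{eq:quotient}
  \vol(\cF)=|G|\vol(K_{\cG}+\Delta).
\end{equation}
The components of $\Delta$ are non-invariant, miss $\Sing(\cG)$, and
have coefficients in $[\frac12,1)$.
\end{proposition}

\begin{proof}
Let $X_1$ be the normalization of the closure of the image of
$X\dashrightarrow\prod_{g\in G}X$, $x\mapsto(g(x))_g$. It has a
birational morphism to $X$, and $G$ acts on it biregularly by permuting
the factors. Choose a resolution $Y\to X_1/G$ on which the quotient
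foliation $\cG$ is reduced. Put
\[
  \Delta:=\sum_B\Bigl(1-\frac1{e_B}\Bigr)B,
\]
where $B$ runs over the irreducible non-invariant curves of $Y$ and
$e_B$ is the ramification index of the Galois extension
$\bC(X)/\bC(Y)$ along $B$.

If $\Delta_{\red}$ has multiplicity $k>0$ at a point of $\Sing(\cG)$,
blow up that point. The exceptional curve is invariant, so the new
$\Delta$ is the strict transform of the old one. Since $K_{\cG}$ is
replaced by its pullback, $(K_{\cG}+\Delta_{\red})\cdot\Delta_{\red}$
drops by $k^2$. By \eqref{eq:tang} the process stops, and then $\Delta$
misses $\Sing(\cG)$.

Let $q\colon(X',\cF')\to(Y,\cG)$ be the normalization of $Y$ in
$\bC(X)$. Over a general point of a curve $B=(x=0)$, it has the form
$(x,y)=(z^{e_B},w)$. We may choose the coordinates so that $K_{\cG}$ is
generated by $d_{\cG}y$ if $B$ is invariant, and so that $y$ is a first
integral if it is not. In the first case $q^*d_{\cG}y=d_{\cF'}w$
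generates $K_{\cF'}$. In the second, the generators are $d_{\cG}x$ and
$d_{\cF'}z$, and $q^*d_{\cG}x=e_Bz^{e_B-1}d_{\cF'}z$. Hence
$K_{\cF'}=q^*(K_{\cG}+\Delta)$, and
$\vol(K_{\cF'})=|G|\vol(K_{\cG}+\Delta)$. Finally, there are birational
morphisms $X'\to X_1\to X$ and $\cF$ is canonical, so
$\vol(K_{\cF'})=\vol(\cF)$.
\end{proof}

\section{A dimension count for adjoint volumes}\label{sec:count}

In this section, $\pi\colon(X,\cF)\to(X_0,\cF_0)$ and $K$ are as in
Theorem~\ref{thm:nef}. Let $S\subset X$ be a reduced curve that has no
invariant component and misses $\Sing(\cF)$, and put $C:=\pi(S)$. By
Theorem~\ref{thm:nef}(2), $S$ is the strict transform of $C$ and every
point of $C$ is regular. Let
\[
  T:=\{p\in C\mid t_p>0\}
\]
be the finite set of tangency points. The integer $m>0$ will always be
a multiple of all the $n_p$, so that $m(2K+C)$ is Cartier.

\subsection{Extension over the exceptional curves}

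For each $p\in C$, fix a chart as in Definition~\ref{def:orbifold}(2).
Write $n=n_p$, $R=\bC\{x,y\}$ and $\omega=d_{\cF}x$. The ideal of $C$ in
$R$ is $\mu_n$-stable, so we can take its generator $f$ to be an
eigenvector of $\mu_n$. Then $I_p=(f,f_x)$, and a section $s$ of
$m(2K+C)$ has the local form
\[
  s=g\,f^{-m}\omega^{2m},\qquad g\in R^{\mu_n}.
\]
We say that $s$ is \emph{admissible at $p$} if
\begin{equation}\label{eq:admissible}
  x^mg\in I_p^m.
\end{equation}
This holds automatically if $p\notin T$.

\begin{lemma}\label{lem:extension}
If $s\in H^0(X_0,m(2K+C))$ is admissible at every point of $T$, then
$s\in H^0(X,m(2K_{\cF}+S))$.
\end{lemma}

\begin{proof}
We must show that $s$, as a rational section of $2mK_{\cF}$, has no
pole along any $\pi$-exceptional curve $E$. Let $p=\pi(E)$. If
$p\notin C$, then $s$ is a local section of $2mK$ at $p$, and
Theorem~\ref{thm:nef}(1) applies.

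If $p\in C$, use \eqref{eq:admissible} to write
$x^mg=\sum_{i=0}^mh_if_x^if^{m-i}$ with $h_i\in R$. Since
$d_{\cF}f=f_x\omega$, this gives
\begin{equation}\label{eq:log}
  s=\sum_{i=0}^m\eta_i
  \Bigl(\frac{d_{\cF}f}{f}\Bigr)^{i}
  \Bigl(\frac{d_{\cF}x}{x}\Bigr)^{m},
  \qquad \eta_i=h_i\,\omega^{m-i}.
\end{equation}
The forms $s$, $d_{\cF}f/f$ and $d_{\cF}x/x$ are fixed by $\mu_n$.
Averaging \eqref{eq:log}, we may assume that each $\eta_i$ is fixed too.
Then $\eta_i$ is a local section of $(m-i)K$, so it has no pole along
$E$. The functions $f^n$ and $x^n$ descend to a neighbourhood of $p$ in
$X_0$, and their logarithmic derivatives are $n\,d_{\cF}f/f$ and
$n\,d_{\cF}x/x$. As $E$ is invariant, Lemma~\ref{lem:log} shows that
these have no pole along $E$ either.
\end{proof}

\subsection{The number of conditions}

\begin{lemma}\label{lem:count}
Admissibility at $p\in T$ imposes at most
\[
  \frac{t_p-1}{n_p}\cdot\frac{m^2}2+O(m)
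\]
linear conditions on $H^0(X_0,m(2K+C))$.
\end{lemma}

\begin{proof}
Write $I=I_p$, $t=t_p$ and $\fm=(x,y)$. Since $t>0$, we have
$I\subseteq\fm$. Condition \eqref{eq:admissible} asks that the class of
$x^mg$ vanish in $(\fm^m/I^m)^{\mu_n}$. This space has dimension
\begin{equation}\label{eq:difference}
  \dim(R/I^m)^{\mu_n}-\dim(R/\fm^m)^{\mu_n}.
\end{equation}

Choose monomials $u_1,\dots,u_t$ forming a basis of $R/I$. Then $R/I^m$
is spanned by the eigenvectors
\[
  u_jf_x^if^{k-i},\qquad 1\leq j\leq t,\quad 0\leq i\leq k<m.
\]
The character of $f_x/f$ is inverse to that of $x$, so it has order $n$.
Thus, for given $j$ and $k$, exactly one of any $n$ consecutive values
of $i$ gives the trivial character. It follows that
\[
  \dim(R/I^m)^{\mu_n}\leq\frac tn\cdot\frac{m^2}2+O(m).
\]
The monomials $x^iy^j$ with $i+j<m$ form a basis of $R/\fm^m$. For given
$j$, again one of any $n$ consecutive values of $i$ gives the trivial
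character, so
\[
  \dim(R/\fm^m)^{\mu_n}=\frac1n\cdot\frac{m^2}2+O(m).
\]
Substituting in \eqref{eq:difference} proves the lemma.
\end{proof}

\subsection{The global estimate}

\begin{theorem}[Volume estimate]\label{thm:estimate}
With the notation above,
\[
  \vol\Bigl(K_{\cF}+\frac12S\Bigr)\geq
  K^2+\frac34K\cdot C+\frac14\sum_{p\in T}\frac1{n_p}.
\]
\end{theorem}

\begin{proof}
The divisor $2K+C$ is nef by Lemma~\ref{lem:nef}. Asymptotic
Riemann--Roch \cite[Corollary~1.4.41]{Laz04} therefore gives
$h^0(m(2K+C))=(2K+C)^2m^2/2+O(m)$. By Lemmas~\ref{lem:extension}
and~\ref{lem:count}, followed by \eqref{eq:tang},
\begin{align*}
  \vol(2K_{\cF}+S)
  &\geq(2K+C)^2-\sum_{p\in T}\frac{t_p-1}{n_p}\\
  &=(2K+C)^2-(K+C)\cdot C+\sum_{p\in T}\frac1{n_p}
   =4K^2+3K\cdot C+\sum_{p\in T}\frac1{n_p}.
\end{align*}
Now divide by $4$.
\end{proof}

\section{Adjoint volume and birational automorphism bounds}

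Let $(X,\cF,\Delta)$ satisfy the hypotheses of
Theorem~\ref{thm:adjoint}. The blow-ups in Seidenberg's theorem lie over
$\Sing(\cF)$, hence away from $\Delta$. As $\cF$ is canonical, they only
add an effective exceptional divisor to the pullback of
$K_{\cF}+\Delta$. They preserve the hypotheses and the volume, so we may
assume that $\cF$ is reduced.

We use the notation of Section~\ref{sec:count} with $S=\Delta_{\red}$.
Since $\Delta\geq\frac12S$, Theorem~\ref{thm:estimate} gives
\begin{equation}\label{eq:key}
  \vol(K_{\cF}+\Delta)\geq
  K^2+\frac34K\cdot C+\frac14\sum_{p\in T}\frac1{n_p},
\end{equation}
and all three terms are nonnegative. The nef divisor $K+C$ is big,
because $K+C\geq\pi_*(K_{\cF}+\Delta)$.

\subsection{Kodaira dimension zero}

\begin{proposition}\label{prop:zero}
If $\kappa(\cF)=0$, then $\vol(K_{\cF}+\Delta)\geq1/(4\delta_1(\cF))$.
\end{proposition}

\begin{proof}
We have $K\equiv0$ by Theorem~\ref{thm:nef}(3). Hence
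\[
  \tang(\cF_0,C)=(K+C)\cdot C=(K+C)^2>0,
\]
and $T$ contains a point $p$.

Let $h=\delta_1(\cF)$ and take a nonzero section of $hK$. Its divisor is
effective and numerically trivial, hence zero. In the chart at $p$, the
section is therefore $g\,\omega^h$ with $g(0)\neq0$. It is fixed by
$\mu_{n_p}$, so $\zeta^h=1$ for all $\zeta\in\mu_{n_p}$. Thus $n_p$
divides $h$, and the last term of \eqref{eq:key} is at least $1/(4h)$.
\end{proof}

\subsection{Kodaira dimension one}

\begin{proposition}\label{prop:one}
If $\kappa(\cF)=1$, then $\vol(K_{\cF}+\Delta)\geq3/(4\delta_2(\cF))$.
\end{proposition}

\begin{proof}
Let $m=\delta_2(\cF)$, and let $M$ be a general member of the moving
part of a pencil in $|mK|$. Then $M$ is nonzero and nef, and $mK-M$ is
linearly equivalent to an effective divisor. Since $K$ is nef but not
big,
\[
  0=m^2K^2\geq mK\cdot M\geq M^2\geq0.
\]
So $K\cdot M=M^2=0$. Distinct members of the moving pencil are therefore
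disjoint, and $M$ misses the singular points of $X_0$. Consequently
$M\cdot(K+C)=M\cdot C$ is an integer. It is positive because $K+C$ is
big. As $K+C$ is also nef,
\[
  mK\cdot C=mK\cdot(K+C)\geq M\cdot(K+C)\geq1.
\]
The middle term of \eqref{eq:key} is thus at least $3/(4m)$.
\end{proof}

\subsection{Kodaira dimension two}

This case does not involve the boundary.

\begin{proposition}\label{prop:two}
A canonical foliation $\cF$ of general type on a smooth projective
surface $X$ satisfies
\[
  \vol(\cF)\geq\frac1{\delta_2(\cF)(1+\delta_2(\cF))}.
\]
\end{proposition}

\begin{proof}
Let $m=\delta_2(\cF)$. After blowing up, we may assume that $\cF$ is
reduced and that a pencil in $|mK_{\cF}|$ defines a morphism
$X\to\mathbb P^1$. Let $M$ be a general fibre of its Stein
factorization. It is a smooth irreducible curve with $M^2=0$, and the
integer $K_{\cF}\cdot M$ is positive because $K_{\cF}$ is big.

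Take $\pi\colon X\to X_0$ and $K$ as in Theorem~\ref{thm:nef}, and put
$B=\pi(M)$. The curve $B$ moves, so it is nef, and $mK-B$ is linearly
equivalent to an effective divisor. Hence
\begin{equation}\label{eq:pencil}
  mK^2\geq K\cdot B,\qquad mK\cdot B\geq B^2.
\end{equation}
Since $\vol(\cF)=K^2$, it suffices to prove $K\cdot B\geq1/(m+1)$.

Suppose that $\cF$ is tangent to the fibration. The $\pi$-exceptional
curves are invariant, so they lie in fibres and $M$ misses them. Then
$K\cdot B=K_{\cF}\cdot M\geq1$.

Otherwise $M$ is non-invariant. Being general, it misses $\Sing(\cF)$
and meets the $\pi$-exceptional curves transversally. These curves are
invariant, so $M$ is transverse to $\cF$ where it meets them. Thus $\pi$
is an isomorphism near every tangency point of $M$. By \eqref{eq:pencil}
and \eqref{eq:tang},
\[
  (m+1)K\cdot B\geq(K+B)\cdot B=\tang(\cF_0,B)
  \geq\tang(\cF,M)=K_{\cF}\cdot M\geq1.\qedhere
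\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
Apply Proposition~\ref{prop:zero}, \ref{prop:one} or~\ref{prop:two},
using $\vol(K_{\cF}+\Delta)\geq\vol(\cF)$ in the last case.
\end{proof}

\subsection{Application to birational automorphism groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y,\cG,\Delta)$ be given by Proposition~\ref{prop:quotient}. Then
\[
  \vol(K_{\cG}+\Delta)=\frac{\vol(\cF)}{|G|}>0,
\]
so this triple satisfies the hypotheses of Theorem~\ref{thm:adjoint}.
The three resulting lower bounds for $\vol(\cF)/|G|$ are the three
assertions of the theorem.
\end{proof}

\end{document}
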